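\documentclass[12pt]{article}
\usepackage{times,amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{problem}{Problem}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mis}{\mathrm{mis}}
\def\eps{\varepsilon}

\title{The number of maximal $K_{r+1}$-free graphs\\ with a given number of edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Balogh and Pet\v{r}\'{i}\v{c}kov\'{a} proved that there are $2^{n^2/8+o(n^2)}$ maximal triangle-free graphs on $n$ vertices. We refine this count according to the number $m$ of edges, and extend the refinement to larger cliques. For every $r\ge3$ there are $\binom r2^{t_r(n)-m+o(n^2)}$ maximal $K_{r+1}$-free graphs with $m$ edges, where $t_r(n)$ is the Tur\'an number, throughout an interval of edge densities ending at the Tur\'an density. For $r\ge10$ we find the exact length of this interval. For every $r\ge2$ and $n\ll m\ll n^2$ the number is $\min\{\sqrt n,n^2/m\}^{(1+o(1))m}$. For triangles we also give a variational formula for the exponent at every positive density.
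\end{abstract}

A triangle-free graph on $n$ vertices has at most $n^2/4$ edges~\cite{Mantel}, and Erd\H{o}s, Kleitman and Rothschild~\cite{EKR} showed that there are $2^{n^2/4+o(n^2)}$ such graphs. Answering a question of Erd\H{o}s, Balogh and Pet\v{r}\'{i}\v{c}kov\'{a}~\cite{BP} proved that $2^{n^2/8+o(n^2)}$ of them are maximal. Their typical structure was found by Balogh, Liu, Pet\v{r}\'{i}\v{c}kov\'{a} and Sharifzadeh~\cite{BLPS}. Both papers ask for similar results for $K_{r+1}$, and both leave a gap in the exponent when $r\ge3$. Without maximality, the theory has been extended to graphs with a prescribed number of edges (see Osthus-Pr\"omel-Taraz~\cite{OPT} and Balogh-Morris-Samotij-Warnke~\cite{BMSW}). For maximal graphs the possible numbers of edges are known~\cite{Barefoot,Amin}, but we are not aware of a corresponding count.

\begin{problem}
Estimate the number $f_r(n,m)$ of maximal $K_{r+1}$-free graphs with vertex set $[n]$ and exactly $m$ edges.
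\end{problem}

The folklore construction for triangles puts a matching into one class of a complete bipartite graph. Every vertex of the other class then loses one of its two edges to each matching edge, so each missing edge contributes a factor $2$. A construction from a discussion with Alon and \L uczak, recorded in~\cite{BP}, uses matchings in the same way for larger $r$. Our main result shows that for $r\ge3$ each missing edge can contribute a factor $\binom r2$, and that this is optimal at high densities. Let $t_r(n)$ be the maximum number of edges of a $K_{r+1}$-free graph on $n$ vertices.

\begin{theorem}\label{thm_dense}
For every $r\ge3$ there is $\beta_r>0$, with $\beta_r=1/r^2$ when $r\ge10$, such that the following holds. If $0<\beta\le\beta_r$ and $m=t_r(n)-(\beta+o(1))n^2$, then
$$f_r(n,m)=\binom r2^{t_r(n)-m+o(n^2)}.$$
The lower bound holds for every $r\ge3$ and $0<\beta\le1/r^2$.
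\end{theorem}

For $r\ge10$ the value $1/r^2$ is best possible, see Remark~\ref{rem_sharp}. Next we cover all sparse graphs of unbounded average degree. Here the answer does not depend on $r$, and it changes form at $m=n^{3/2}$.

\begin{theorem}\label{thm_sparse}
Fix $r\ge2$. If $m/n\to\infty$ and $m/n^2\to0$, then
$$f_r(n,m)=\min\{\sqrt n,\,n^2/m\}^{(1+o(1))m}.$$
\end{theorem}

For triangles we can treat all positive densities as well. Write $|T|$ for the number of vertices of a graph $T$, and $\mis_i(T)$ for the number of its maximal independent sets of size $i$. Let $g$ be the smallest concave function on $(0,1)$ such that $\mis_i(T)\le2^{g(i/|T|)|T|}$ whenever $T$ is triangle-free and $0<i<|T|$. By a theorem of Hujter and Tuza~\cite{HT}, $g\le1/2$.

\begin{theorem}\label{thm_triangle}
If $0<\rho<1/4$ and $m=(\rho+o(1))n^2$, then $f_2(n,m)=2^{g(4\rho)n^2/4+o(n^2)}$. For $\rho\ge1/8$ this equals $2^{n^2/4-m+o(n^2)}$.
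\end{theorem}

The maximum over $\rho$, attained at $\rho=1/8$, is the exponent found in~\cite{BP}.

We need four tools. The first is a form of the standard branching bound for minimal transversals. Given a family $\A$ of subsets of a finite set $E$, call $S\subseteq E$ \emph{forbidden} if no member of $\A$ contains $S$.

\begin{lemma}\label{lem_branch}
Suppose that for every $A\in\A$ and $e\in E\setminus A$, the set $A\cup\{e\}$ contains a forbidden set of size at most $k$. Then $\sum_{A\in\A}k^{-|E\setminus A|}\le1$.
\end{lemma}

\begin{proof}
We use induction on $|E|$. The case $\A\subseteq\{E\}$ is trivial. Otherwise there is a forbidden set $S$ with $|S|\le k$. For each $e\in S$, the members avoiding $e$ satisfy the hypothesis on $E\setminus\{e\}$, so they contribute at most $1/k$. Every member avoids some $e\in S$.
\end{proof}

The second is a standard consequence of Szemer\'edi's regularity lemma and the embedding lemma (see~\cite{KS}).

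\begin{theorem}\label{thm_reg}
For every $r\ge2$ and $\eps>0$ there is $C$ such that the following holds for large $n$. For every $K_{r+1}$-free graph $G$ on $[n]$ there are a partition of $[n]$ into at most $C$ clusters and a $K_{r+1}$-free graph $R$, which is a union of complete bipartite graphs between clusters, such that
\begin{itemize}
\item[(i)] at most $\eps n^2$ edges of $G$ are not in $R$;
\item[(ii)] for every edge $aa'$ of $G$ there is a union of clusters $U(aa')$ that spans no $K_{r-1}$ in $R$ and contains all but at most $\eps n$ of the common neighbors of $a$ and $a'$ in $G$.
\end{itemize}
\end{theorem}

Indeed, take a sufficiently regular partition, let $R$ consist of the regular pairs of density at least $\eps/2$, and let $U(aa')$ consist of the clusters in which at least an $\eps$-fraction of the vertices are common neighbors. We call the common neighbors outside $U(aa')$ \emph{exceptional}.

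The third tool is F\"uredi's stability theorem~\cite{Furedi}.

\begin{theorem}\label{thm_furedi}
Every $K_{r+1}$-free graph with $n$ vertices and $t_r(n)-\eta$ edges can be made $r$-partite by deleting at most $\eta$ edges.
\end{theorem}

The last tool, proved in Section~\ref{sec_pad}, adjusts the number of edges exactly.

\begin{lemma}\label{lem_pad}
For every $r\ge2$ and $0<\eps<1/4$ there is $C$ such that the following holds for large $n$. Let $N=\lfloor(1-\eps)n\rfloor$ and $s=n-N$, and let $G$ be a maximal $K_{r+1}$-free graph on $[N]$. If
$$Cn\le m-(1+2s/N)\,e(G)\le s^2/5,$$
then some maximal $K_{r+1}$-free graph on $[n]$ with exactly $m$ edges induces $G$ on $[N]$.
\end{lemma}

If $m=(\rho+o(1))n^2$, then the lemma applies to every $G$ with $(\rho_\eps+o(1))N^2$ edges, where $\rho_\eps=(\rho-\eps^2/10)/(1-\eps^2)$. We have $\rho_\eps\to\rho$ as $\eps\to0$, and $\rho_\eps\ge\rho$ when $\rho\ge1/10$. So for the lower bounds in Theorems~\ref{thm_dense} and~\ref{thm_triangle} it is enough to control the number of edges up to $o(n^2)$.

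Throughout, a \emph{witness} for a non-edge $e$ of $G$ is a copy of $K_{r+1}$ in $G+e$.

\section{Proof of Theorem~\ref{thm_dense}}

Fix $r\ge3$ and put $k=\binom r2$.

\subsection{The lower bound}

We decompose almost all of the Tur\'an graph into copies of $K_r$. Then we add $o(n)$ vertices whose neighborhoods contain as many of these copies as we wish, and no other $K_r$. The idea of discarding the few pairs of points at an atypical distance comes from Fox-Loh~\cite{FL} and Alon-Moitra-Sudakov~\cite{AMS}.

Fix a prime $p>3^r$. Let $d=\lfloor\log_p(n/\ln n)\rfloor$, and let $q$ be the largest prime with $r(q+1)p^d\le n$. Then $q=\Theta(d)$ and $rqp^d=(1-o(1))n$. Let $V_1,\dots,V_r$ be disjoint copies of the group $\Z_p^d\times\Z_q$. A \emph{line} is a tuple $(v_1,\dots,v_r)\in V_1\times\dots\times V_r$ with $v_{i-1}-2v_i+v_{i+1}=0$ for $1<i<r$. Any two vertices from different classes lie in exactly one line.

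For a vertex $v$, let $\bar v\in\{0,\dots,p-1\}^d$ be its first component, viewed as an integer vector. A line is \emph{good} if
$$\bigl|\langle\bar v_i,\bar v_l\rangle-d(p-1)^2/4\bigr|\le d^{2/3}\qquad\mbox{for all }i\ne l.$$
By Chebyshev's inequality almost all lines are good, so there are $(1-o(1))n^2/r^2$ good lines. Let $\Gamma$ be the union of the cliques on the good lines.

Fix a linear map $h:\Z_p^d\to\Z_p^{\lceil d^{3/4}\rceil}$ whose kernel contains no non-zero vector with at most $20d^{2/3}$ non-zero coordinates. A random map works, as there are only $p^{o(d^{3/4})}$ such vectors. Given a line $(v_1,\dots,v_r)$, put
$$c_i=\bar v_{i-1}-2\bar v_i+\bar v_{i+1}\in\{-p,0,p\}^d\quad(1<i<r),\qquad c=(c_2,\dots,c_{r-1}).$$
The \emph{$c$-label} of a vertex $w$ consists of its $\Z_q$-component, $h(\bar w)$, $|\bar w|^2$, and the numbers $\langle\bar w,c_i\rangle$. The \emph{signature} of the line consists of $c$ and the $c$-labels of $v_1,\dots,v_r$. There are at most $3^{rd}p^{o(d)}\le p^d$ signatures. If $\sigma$ is the signature of a good line $(v_1,\dots,v_r)$, let $N_\sigma$ contain, for each $i$, all vertices of $V_i$ that have the same $c$-label as $v_i$.

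\medskip
\noindent
{\bf Claim 1.} Every copy of $K_r$ in $\Gamma[N_\sigma]$ is a good line.

\begin{proof}
Let $w_1,\dots,w_r$ form such a copy, with $w_i\in V_i$. For $1<i<r$ put $z=\bar w_{i-1}-2\bar w_i+\bar w_{i+1}-c_i$. Expand $|z|^2$, and compare it with the same expression for the $v_i$, which is $0$. All terms agree except for the three inner products between different vertices. These have coefficients $-4$, $-4$ and $2$, and each of them changes by at most $2d^{2/3}$. Hence $|z|^2\le20d^{2/3}$, so $z$ has at most $20d^{2/3}$ non-zero coordinates. The labels also give $h(z)=0$, so $z\equiv0\pmod p$. As $w_l$ and $v_l$ have the same $\Z_q$-component for every $l$, the tuple $(w_1,\dots,w_r)$ is a line. It is good because its pairs are edges of $\Gamma$.
\end{proof}

Every good line lies in some $N_\sigma$, and each $N_\sigma$ contains at most $p^{2d}=o(n^2)$ lines. So, given $0<\beta\le1/r^2$, we can choose a set $\Sigma$ of signatures such that the set $\mathcal L$ of good lines lying in some $N_\sigma$ with $\sigma\in\Sigma$ has size $(\beta+o(1))n^2$.

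For each $\sigma\in\Sigma$ add to $\Gamma$ a vertex with neighborhood $N_\sigma$. Add also a clique $z_1,\dots,z_r$, join $z_i$ to all $V_l$ with $l\ne i$, and add isolated vertices until there are $n$ vertices. By Claim~1, every $K_{r+1}$ in this graph contains a line of $\mathcal L$. Now delete one edge from each line of $\mathcal L$, and extend the result to a maximal $K_{r+1}$-free graph. The lines are edge-disjoint, so no deleted edge can be put back, and the $k^{|\mathcal L|}$ choices give different graphs. The vertices $z_i$ prevent us from adding an edge inside a class. So each of these graphs has $t_r(n)-(\beta+o(1))n^2$ edges, and the lower bound follows from Lemma~\ref{lem_pad}.

\subsection{The upper bound}\label{sec_upper}

Put $j=t_r(n)-m$ and $k'=\binom{r+1}2-1$. Let $\eps>0$ be small and $n$ large. A number is \emph{negligible} if it is at most $2^{\delta n^2}$, where $\delta\to0$ as $\eps\to0$. We apply Theorem~\ref{thm_reg} to each graph $G$ counted by $f_r(n,m)$, and put $F=E(G)\setminus E(R)$. The number of choices for the clusters, $R$ and $F$ is negligible. We fix them and let $\G$ be the corresponding family of graphs $G$. We have to show that $|\G|/k^j$ is negligible.

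Write $e(R)=t_r(n)-\eta$. Every $G\in\G$ misses exactly $j-\eta+|F|$ edges of $R$. A witness for such an edge uses a pair from $F$, because $R$ is $K_{r+1}$-free. Its at most $k'$ edges in $R$ form a forbidden set, so Lemma~\ref{lem_branch} gives
\begin{equation}\label{eq_first}
|\G|\le(k')^{j-\eta+|F|}.
\end{equation}
We may therefore assume that $\eta\le\kappa j$, where $\kappa=\ln(k'/k)/\ln k'=\ln(1+2/r)/\ln k'<1$.

Take a partition $V_1,\dots,V_r$ of $[n]$ that maximizes the number of edges of $R$ between the classes. A pair of vertices is \emph{inner} if it lies in one class, and \emph{crossing} otherwise. Let $I$ be the number of inner edges of $R$, let $B$ be the number of crossing non-edges of $R$, and let $Q=t_r(n)-\sum_{i<l}|V_i||V_l|\ge0$. By Theorem~\ref{thm_furedi},
$$I\le\eta,\qquad B+Q=\eta+I\le2\eta.$$
Also, $\sum_i(|V_i|-n/r)^2=2Q+O(1)$.

\medskip
\noindent
{\bf Claim 2.} Every vertex lies in at most $\sqrt B$ inner edges of $R$. For every inner edge $aa'$ of a graph $G\in\G$ there is a class $V_l$, not containing $aa'$, with $|U(aa')\cap V_l|\le\sqrt B$.

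\begin{proof}
Take subsets of different classes, each of size more than $\sqrt B$, and pick a random vertex from each. The expected number of non-edges of $R$ among these vertices is less than $1$, so some choice is a clique. This gives the second statement, since $U(aa')$ spans no $K_{r-1}$ in $R$. It also gives the first, since by the choice of the partition a vertex has at least as many $R$-neighbors in every class as in its own.
\end{proof}

We fix such an $l$ and call it the \emph{type} of $aa'$. Let $Y(aa')$ be the set of vertices of $V_l\setminus U(aa')$ that are not exceptional. None of them is a common neighbor of $a$ and $a'$. Since $\sqrt{2Q}+\sqrt B\le\sqrt{3(B+Q)}$, we have
$$|Y(aa')|\ge\tau:=n/r-\sqrt{6\eta}-2\eps n.$$

Every $G\in\G$ has at most $j+I+|F|\le2j+\eps n^2$ crossing non-edges. When $r\le9$ we fix a small constant $\xi>0$, and take $\beta_r$ and $\eps$ so small that
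\begin{equation}\label{eq_small}
\bigl||V_i|-n/r\bigr|\le\xi n,\quad \tau\ge(1/r-\xi)n,\quad \sqrt B+\eps n\le\xi n,\quad 2j+\eps n^2\le\xi^2n^2.
\end{equation}

\medskip
\noindent
{\bf The case $r\ge4$.} For each $G\in\G$ choose a maximal matching $M$ among its inner edges. The number of choices for $M$ and for the sets $Y(aa')$, $aa'\in M$, is negligible, since each such set is determined by a type, a union of clusters, and at most $\eps n$ exceptional vertices. Fix these, and let $\G'$ be the corresponding subfamily. Put $W=V(M)$. Let $E_W$ be the set of edges of $R$ meeting $W$, and let $E_0$ be the set of crossing edges of $R$ avoiding $W$.

A \emph{cherry} is a set $\{ay,a'y\}$ with $aa'\in M$ and $y\in Y(aa')$. No graph in $\G'$ contains a cherry. Two cherries can share a pair only if they come from different edges of $M$ and lie between these two edges. For any two edges of $M$, we keep the cherries between them that come from the edge contributing more, breaking ties arbitrarily. We also keep all cherries with $y\notin W$. This gives $b_0$ disjoint cherries, where
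$$b_0\ge|M|\max\{\tau/2,\ \tau-2|M|\}.$$
Let $C_W$ be the number of crossing pairs meeting $W$.

\medskip
\noindent
{\bf Claim 3.} We have
\begin{equation}\label{eq_main}
|\G'|\le k^{j+|F|}(1+1/k)^{C_W}(k+1)^{-b_0/2}.
\end{equation}

\begin{proof}
First fix $E(G)\cap E_W$. A witness for a missing edge $e\in E_0$ contains an inner pair. This pair is an edge of $G$, so it meets $W$. Hence the witness has at most $r$ vertices outside $W$, and at most $k$ edges in $E_0$. Its other edges lie in $F$ or in $E(G)\cap E_W$, so its edges in $E_0$ form a forbidden set. By Lemma~\ref{lem_branch}, the sum of $k^{-|E_0\setminus E(G)|}$ over these graphs $G$ is at most $1$.

Now sum over the choices of $E(G)\cap E_W$, with weight $k^{-|E_W\setminus E(G)|}$. Let $b$ of our disjoint cherries lie in $E_W$. Each of them contributes a factor at most
$$2/k+1/k^2\le(1+1/k)^2(k+1)^{-1/2},$$
and every other edge of $E_W$ contributes at most $1+1/k$. Since every $G$ misses $j-\eta+|F|$ edges of $R$, we get
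\begin{equation}\label{eq_trace}
|\G'|\le k^{j-\eta+|F|}(1+1/k)^{|E_W|}(k+1)^{-b/2}.
\end{equation}
Let $B_W\le2\eta$ be the number of crossing non-edges of $R$ meeting $W$. Then $|E_W|\le C_W-B_W+\eta$ and $b\ge b_0-B_W$. The claim follows, because
$$k^{-\eta}(1+1/k)^{\eta-B_W}(k+1)^{B_W/2}=\Bigl(\frac k{\sqrt{k+1}}\Bigr)^{B_W-2\eta}\le1.\qedhere$$
\end{proof}

It remains to check that $(1+1/k)^{C_W}\le(k+1)^{b_0/2}$. Suppose first that $r\ge10$ and $\beta\le1/r^2$. Then $\kappa<0.046$, so $\tau\ge0.47n/r$. As $C_W\le2n|M|$ and $b_0\ge\tau|M|/2$, it is enough that
$$\frac{16}{(r-1)\ln(k+1)}<0.47.$$
The left side decreases with $r$, and is less than $0.465$ for $r=10$.

Suppose next that $4\le r\le9$. Every graph in $\G'$ has at least $b_0\ge\tau|M|/2$ crossing non-edges, so $|M|\le\xi n$ by~\eqref{eq_small}. Hence $b_0\ge(1/r-3\xi)n|M|$, while $C_W\le2(1-1/r+\xi)n|M|$. For small $\xi$ it is enough that $(1+1/k)^{4(r-1)}<k+1$. For $r=4$ this says $(7/6)^{12}<7$, which is true. For $r\ge5$ the left side is at most $e^{8/r}<5$.

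\medskip
\noindent
{\bf The case $r=3$.} Here we cannot afford to expose all edges at both ends of a matching edge. We first deal with the vertices of large inner degree, by a procedure in the style of Kleitman and Winston~\cite{KW}. Put $\theta=\sqrt\xi$ and $D=\eps^{-1/2}$, and let $G\in\G$. By~\eqref{eq_small}, the ends of an inner edge of type $l$ have at most $\xi n$ common neighbors in $V_l$.

For every vertex $a$ and every $l$ we build a set $Z_l(a)\subseteq V_l$, which is initially empty. If $xa$ is an inner edge of type $l$, call the ordered pair $(x,a)$ \emph{active} if $x$ has more than $\theta n$ neighbors in $V_l\setminus Z_l(a)$. While some vertex $x$ is the first entry of more than $D$ active pairs, \emph{select} $x$, and add $N_G(x)\cap V_l$ to $Z_l(a)$ for each of these pairs. Each step increases $\sum_{a,l}|Z_l(a)|$ by at least $D\theta n$, so at most $n/(D\theta)$ vertices are selected. Each $Z_l(a)$ is enlarged at most $1/\theta$ times, so it contains at most $\xi n/\theta=\theta n$ neighbors of $a$.

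Let $H$ be the set of inner edges that are active in at least one direction at the end. Then $|H|\le Dn$. If $xa\notin H$ is an inner edge of type $l$, then $a$ has at most $\theta n$ neighbors in $Z_l(a)$, and $x$ has at most $\theta n$ neighbors in $V_l\setminus Z_l(a)$. So for one end $w$ of this edge, one of these two sets, call it $Z(w)$, has size at least $|V_l|/2$ and contains at most $\theta n$ neighbors of $w$. Let $W$ be the set of the vertices $w$ obtained in this way, and keep one set $Z(w)$ for each. For $l=1,2,3$, let $M_l$ be a maximal matching among the edges of $H$ that have type $l$ and avoid $W$. The set
$$T=W\cup V(M_1)\cup V(M_2)\cup V(M_3)$$
meets every inner edge of $G$. Each vertex of $W$ lies in at least $n/7$ crossing non-edges, and each edge of $M_l$ sends at least $n/7$ non-edges to $V_l$. So $|T|\le28\xi^2n\le\xi n$ by~\eqref{eq_small}.

We now fix the following data:
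\begin{itemize}
\item the selected vertices, their neighborhoods, and the sets $Z_l(a)$;
\item the set $W$, the sets $Z(w)$, and the matchings $M_l$;
\item the set $H$ and, for each $aa'\in H$, its type, the set $U(aa')$, and its exceptional vertices.
\end{itemize}
The number of choices is at most
$$2^{n^2/(D\theta)}\cdot2^{O(D\eps\log(1/\eps))n^2}\cdot2^{O_\eps(n\log n)},$$
which is negligible. Let $\G'$ be the corresponding subfamily. Let $P$ be the set of crossing pairs that meet $W$, or lie inside $T$, or join $V(M_l)$ to $V_l$ for some $l$. Let $E$ be the set of all other crossing pairs.

\medskip
\noindent
{\bf Claim 4.} Fix also the inner edges of $G$ and the set $E(G)\cap P$. Then the sets $E(G)\cap E$ satisfy the hypothesis of Lemma~\ref{lem_branch} with $k=3$.

\begin{proof}
Let $e\in E$ be a non-edge of $G$. If $e\notin E(R)$, then $\{e\}$ is forbidden, because $F$ is fixed. So let $e\in E(R)$, and let $K$ be a witness for $e$. Call a pair of $K$ \emph{free} if it lies in $E$ and is not an edge of every graph under consideration. The free pairs form a forbidden set, so we are done if there are at most three of them.

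This is the case if $K$ meets $W$, or has three vertices in one class. It is also the case if $K$ has two vertices in each of two classes, since then one of its four crossing pairs lies inside $T$. Otherwise $K=\{a,a',y,z\}$, where $aa'\in H$ has type $l$, $z\in V_l$, and $y$ lies in the third class. If $y,z\in U(aa')$, then $yz\notin E(R)$, so $yz\in F$. Moreover one of $az,a'z$ lies in $P$, so at most three pairs are free.

Finally, let $v\in\{y,z\}\setminus U(aa')$. If $v$ is exceptional for $aa'$, then $av$ and $a'v$ are not free, and again at most three pairs are free. If not, then $v$ is a common neighbor of $a$ and $a'$ in none of our graphs, and $\{av,a'v\}\cap E$ is a forbidden subset of $E(G)\cup\{e\}$.
\end{proof}

Every inner edge of $G\in\G'$ lies in $F$, or is one of the at most $\xi n|T|$ inner edges of $R$ meeting $T$ (see Claim~2). So there are at most $2^{\xi n|T|}$ choices for the inner edges, and $G$ has at most $j+|F|+\xi n|T|$ crossing non-edges. By Claim~4 and Lemma~\ref{lem_branch},
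$$|\G'|\le3^{j+|F|}\,6^{\xi n|T|}\sum3^{-|P\setminus E(G)|},$$
where the sum is over the possible sets $E(G)\cap P$. We bound the sum by a product over disjoint groups of pairs. Below, $\delta$ denotes a quantity that tends to $0$ with $\xi$.
\begin{itemize}
\item The pairs inside $T$ contribute at most $(4/3)^{|T|^2}\le e^{\delta n|T|}$.
\item Let $w\in W$. At most $\theta n$ of the pairs from $w$ to $Z(w)\setminus T$ are edges. There are at least $(1/6-\delta)n$ such pairs, and at most $(1/2+\delta)n$ other crossing pairs at $w$. So the pairs of $P$ from $w$ to $[n]\setminus T$ contribute at most $\bigl(3^{-1/6}(4/3)^{1/2}e^\delta\bigr)^n$.
\item Let $aa'\in M_l$. All but at most $\xi n$ vertices of $V_l$ miss $a$ or $a'$. So the pairs from $aa'$ to $V_l\setminus T$ contribute at most $\bigl((2/3+1/9)^{1/3}e^\delta\bigr)^n$.
\end{itemize}
We have $(4/3)^3<3$, $\;2/3+1/9<1$, and $|T|\le|W|+2\sum_l|M_l|$. Hence $|\G'|\le3^{j+|F|}$ when $\xi$ is small. This completes the proof of Theorem~\ref{thm_dense}.

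\section{Proof of Theorem~\ref{thm_sparse}}\label{sec_sparse}

Put $\Lambda=\min\{\sqrt n,n^2/m\}$, and note that $\Lambda\to\infty$.

\subsection{The upper bound}

There are at most $(en^2/m)^m$ graphs with $m$ edges, so it is enough to prove that $f_r(n,m)\le2^n(4e\sqrt n)^m$. Let $X$ be the set of vertices of degree more than $\sqrt n$ in a maximal $K_{r+1}$-free graph $G$ with $m$ edges. At most $2m\sqrt n$ pairs meet $X$. Call a pair outside $X$ \emph{open} if its common neighborhood in $X$ spans no $K_{r-1}$. The open pairs are determined by $X$ and the edges meeting $X$. Every edge of $G-X$ is open, and the ends of every open non-edge have a common neighbor outside $X$. So the number of open pairs is at most
$$m+\sum_{v\notin X}\binom{d(v)}2\le2m\sqrt n.$$
Choosing first $X$, then the edges meeting $X$, and then the other edges, we obtain
$$f_r(n,m)\le2^n\binom{\lfloor4m\sqrt n\rfloor}m\le2^n(4e\sqrt n)^m.$$

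\subsection{The lower bound}

We need a triangle-free graph with many small maximal independent sets. Such graphs were studied by He, Nie and Spiro~\cite{HNS}, whose examples would give only half of the exponent that we need. We combine Behrend's sphere argument~\cite{Behrend} with a low-rank matrix supported on a generalized Kneser graph, as used by Golovnev and Haviv~\cite{GH}.

\medskip
\noindent
{\bf Claim 5.} For every $\eps>0$ there is an integer $a$ such that, for all large $L$, some triangle-free graph $T$ with $|T|\le L$ has $\mis_a(T)\ge L^{(1-\eps)a}$.

\begin{proof}
Consider the $a=\binom{6b}{3b}$ subsets of $[6b]$ of size $3b$, and write $A\sim A'$ if $|A\cap A'|<b$. This relation has no triangles, as a triangle would cover more than $6b$ points. Define an $a\times a$ matrix $J$ by
$$J_{AA'}=\prod_{i=b}^{3b-1}(|A\cap A'|-i).$$
Its diagonal entries are non-zero, and any other entry is zero unless $A\sim A'$. Each row is a multilinear polynomial of degree at most $2b$ in the indicator vector of $A'$. So the rank of $J$ is at most $\sum_{i\le2b}\binom{6b}i$, which is at most $\eps a/3$ for a suitable $b$.

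Put $D=\lceil6a/\eps\rceil$ and let $q\to\infty$. The kernel of $J$ contains $\Omega(q^{(1-\eps/3)a})$ integer vectors with entries in $[-q,q]$. So there are $\Omega(q^{(1-\eps/3)aD})$ systems $(v_A)$ of integer vectors in $[-q,q]^D$ such that $\sum_{A'}J_{AA'}v_{A'}=0$ for every $A$. Their Gram matrices take $O(q^{2a^2})$ values, so $\Omega(q^{(1-2\eps/3)aD})$ of the systems have the same Gram matrix $(\gamma_{AA'})$.

The vertices of $T$ are the pairs $(A,z)$, where $z\in[-q,q]^D$ is an integer vector with $|z|^2=\gamma_{AA}$. Join $(A,z)$ to $(A',z')$ if $A\sim A'$ and $\langle z,z'\rangle\ne\gamma_{AA'}$. Then $T$ is triangle-free, and each of our systems gives an independent set $\{(A,v_A)\}$ of size $a$. This set is maximal. Indeed, if $(A,z)$ has no neighbor in it, then $z-v_A$ is orthogonal to every $v_{A'}$ with $A'\sim A$, and hence to their linear combination $v_A$. As $|z|=|v_A|$, this forces $z=v_A$. Finally, take the largest $q$ with $a(2q+1)^D\le L$.
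\end{proof}

Fix a small $\eps>0$, and take $a$ and $T$ from Claim~5 with $L=\lfloor\Lambda^{1-\eps}\rfloor$. After deleting vertices, we may assume that every vertex of $T$ lies in a maximal independent set of size $a$. Let $X$ span $c=\lfloor(1-4\eps)m/(an)\rfloor$ disjoint copies of $T$. Then $|X|\le cL=o(n)$. Put $N=\lfloor(1-\eps)n\rfloor$. Add an independent set $Y$ of size $N-|X|-(r-1)$, and a vertex $x_0$ with neighborhood $Y$. Join each vertex of $Y$ to a maximal independent set of size $a$ in each copy of $T$. The resulting graph is triangle-free.

We reserve $\lceil3L^2\ln n\rceil=o(n)$ vertices of $Y$. For each of them and each copy of $T$, pick a random vertex of the copy and use a set containing it. A given pair of vertices from different copies is left without a reserved common neighbor with probability at most $n^{-3}$. So we can fix the choices of the reserved vertices in such a way that no such pair is left. The other vertices of $Y$ choose their sets freely, in at least
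$$L^{(1-\eps)ac(1-\eps-o(1))n}=\Lambda^{(1-O(\eps))m}$$
ways.

Extend each graph to a maximal triangle-free graph. Every new edge lies inside a copy of $T$ or contains $x_0$. So different choices give different graphs, and at most $cL^2+n=o(m)$ edges are added. Joining a $K_{r-2}$ to all vertices gives a maximal $K_{r+1}$-free graph on $N$ vertices with at most $(1-4\eps+o(1))m$ edges. Since $n\ll m\ll n^2$, Lemma~\ref{lem_pad} applies, and $f_r(n,m)\ge\Lambda^{(1-O(\eps))m}$.

\section{Proof of Theorem~\ref{thm_triangle}}

The upper bound is the argument of~\cite{BP}, with the sizes of the independent sets recorded. Fix $R$ and $F=E(G)\setminus E(R)$ as in Section~\ref{sec_upper}, now with $r=2$. Let $T$ be the graph whose vertices are the edges of $R$ that form no triangle with two edges of $F$, two of them being adjacent if they form a triangle with an edge of $F$. By \cite[Claims 1 and 2]{BP}, $T$ is triangle-free, and $E(G)\cap E(R)$ is a maximal independent set of $T$. This set has size $m-|F|$. Add a disjoint star to $T$ so that there are exactly $\nu=\lfloor n^2/4\rfloor+2$ vertices, and add its center to each of these sets. We see that there are at most $2^{g((m-|F|+1)/\nu)\nu}$ choices for $G$. As $g$ is concave, it is continuous, and the upper bound follows on letting $\eps\to0$.

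For the lower bound, let $\delta>0$. By the definition of $g$, there are triangle-free graphs $T_1,T_2$, integers $i_1,i_2$, and weights $\lambda_1,\lambda_2\ge0$ with sum $1$, such that
$$\sum_{l=1}^2\lambda_l\frac{i_l}{|T_l|}=4\rho,\qquad\sum_{l=1}^2\lambda_l\frac{\log_2\mis_{i_l}(T_l)}{|T_l|}\ge g(4\rho)-\delta.$$
Repeat the construction of Section~\ref{sec_sparse} on $n$ vertices, where now $X$ spans $\lfloor\lambda_ln/(2|T_l|)\rfloor$ copies of $T_l$ for $l=1,2$. The $O(\log n)$ reserved vertices may use maximal independent sets of any size, and the other vertices of $Y$ use sets of size $i_l$ in the copies of $T_l$. We obtain $2^{(g(4\rho)-\delta)n^2/4-o(n^2)}$ maximal triangle-free graphs with $(\rho+o(1))n^2$ edges, and we apply Lemma~\ref{lem_pad}.

Finally, Lemma~\ref{lem_branch} with $k=2$ gives $\mis_i(T)\le2^{|T|-i}$, so $g(x)\le1-x$. A matching together with isolated vertices shows that equality holds for $x\ge1/2$.

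\section{Proof of Lemma~\ref{lem_pad}}\label{sec_pad}

A \emph{clone} of a vertex is a new vertex with the same neighborhood. In a maximal $K_{r+1}$-free graph with at least $r$ vertices, every vertex lies in a $K_r$, so adding a clone keeps the graph maximal $K_{r+1}$-free. Put $D=\lceil60/\eps^2\rceil$. Let $v$ be a vertex of minimum degree in $G$, and let $\{u,v\}\cup S$ be a clique of size $r$.

Add two sets $U_1,U_2$ of clones of $u$, of sizes $2$ and $D+1$, and then two clones $v_1,v_2$ of $v$. For $i=1,2$, delete the edges between $v_i$ and $U_i$, and add a vertex $x_i$ with neighborhood $U_i\cup\{v_i\}\cup S$. The graph is still $K_{r+1}$-free. Each deleted edge has a witness using $S$ and $x_i$. Every other non-edge avoiding $x_1$ and $x_2$ has a witness whose remaining $r-1$ vertices lie in $G$. The pairs $x_iv$ and $x_iv_{3-i}$ have witnesses using $S$ and a vertex of $U_i$. Hence, when we extend the graph to a maximal $K_{r+1}$-free graph $G_1$, we add only edges at $x_1$ or $x_2$, and
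$$N_{G_1}(v_i)=(N_{G_1}(v)\setminus U_i)\cup\{x_i\}\qquad(i=1,2).$$

The remaining $s-D-7$ vertices will be clones. We first make $\lceil n/D\rceil+D$ of them clones of $v$. The other $s'$ may be clones of any vertices of $G$. If they are all clones of $v$, then the number of edges is at most
$$(1+2s/N)e(G)+(2D+10)n,$$
which is at most $m$ if we take $C=2D+10$. On the other hand, by the Cauchy-Schwarz inequality $G$ has an edge $ww'$ with $d_G(w)+d_G(w')\ge4e(G)/N$. Suppose that the $s'$ vertices are split evenly into clones of $w$ and clones of $w'$. As $s'-1\ge s-2n/D$, the number of edges is then at least
$$e(G)+(s'-1)\frac{2e(G)}N+\frac{(s'-1)^2}4\ge(1+2s/N)e(G)+\frac{s^2}4-\frac{3n^2}D\ge m.$$
Reassigning one clone changes the number of edges by less than $n$. So some assignment gives at least $m$ and fewer than $m+n$ edges. Now turning a clone of $v$ into a clone of $v_1$ or $v_2$ lowers the number of edges by exactly $1$ or $D$, respectively. We have kept enough clones of $v$ to reach exactly $m$ edges.

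\section{Concluding remarks}

\begin{rem}\label{rem_sharp}
For $r\ge10$ the interval in Theorem~\ref{thm_dense} cannot be extended: if $\beta>1/r^2$ is close enough to $1/r^2$, then $f_r(n,m)\le k^{j-\Omega(n^2)}$.

To see this, follow Section~\ref{sec_upper} and discard every family for which we already have such a bound. By~\eqref{eq_first} we may assume that $\eta\le0.046j$. Then $\tau\ge0.47n/r$ still holds, so the right side of~\eqref{eq_main} is at most $k^{j+|F|}e^{-\Omega(n|M|)}$. Thus we may assume that $|M|\le\gamma n$ for a small constant $\gamma$, and then, by~\eqref{eq_trace}, that $\eta\le\gamma n^2$. There are at most $2^{2\gamma n^2}$ choices for $E(G)\cap E_W$. Each of them leaves a family $\A$ on $E_0$ as in Lemma~\ref{lem_branch}, all of whose members miss the same number $j'=j+O(\gamma n^2)$ of elements.

Let $S_1,\dots,S_s$ be a maximal collection of disjoint forbidden $k$-sets. As $s\le t_r(n)/k\le n^2/r^2$, we have $j'-s\ge cn^2$, where $c>0$ does not depend on $\gamma$. Let $u(A)$ be the number of sets $S_i$ from which $A$ misses at least two elements. Applying Lemma~\ref{lem_branch} after each of the $k^s$ ways of deleting one element from every $S_i$, we get $\sum_{A\in\A}2^{u(A)}\le k^{j'}$. So at most $k^{j'}2^{-\delta n^2}$ members have $u(A)\ge\delta n^2$. The others have at most $k^se^{O(\delta\log(1/\delta))n^2}$ different intersections with $\bigcup S_i$. Once this intersection is fixed, the maximality of the collection allows us to apply Lemma~\ref{lem_branch} to the rest of $E_0$ with $k-1$ in place of $k$. This leaves at most $(k-1)^{j'-s}$ members. It remains to choose $\eps\ll\gamma\ll\delta\ll c$.
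\end{rem}

We expect that $\beta_r=1/r^2$ works also for $3\le r\le9$, where our upper bound covers only a shorter interval. For $r\ge3$ we have not determined $f_r(n,m)$ at the positive densities below the range of Theorem~\ref{thm_dense}, and so the exponent of the total number of maximal $K_{r+1}$-free graphs remains open. For triangles, it would be interesting to find the function $g$ explicitly on $(0,1/2)$.

\end{document}
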